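\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{Generators and the word problem of the \\
       Thompson-Higman monoids: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birget showed that the monoids $M_{k,1}$ and ${\it Inv}_{k,1}$, which extend
the Thompson-Higman group $G_{k,1}$, are finitely generated and have their
word problem in {\sf P} over every finite generating set.
We give short, self-contained proofs.
Finite generation follows from one factorization and one conjugation.
For the word problem we multiply out both words and give each intermediate
result a unique name; the two products are equal iff they receive the same
name. The time remains polynomial when the tables of the generators are part
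of the input.
\end{abstract}


\section{Thompson-Higman monoids}

The group $G_{k,1}$ of Thompson and Higman \cite{Th, Hig} consists of the
permutations of the infinite words over $k$ letters that are given by
finitely many prefix replacements. Birget \cite{Bi} admitted partial and
non-injective maps as well, and obtained a monoid $M_{k,1}$ with an inverse
submonoid ${\it Inv}_{k,1}$. The total maps in $M_{2,1}$ had been considered
by Thompson (see \cite{dWE}) and, as the free Cartesian monoid, by Statman
\cite{St, St2}. Later work includes \cite{BinM, dWE, CELM}.

The main result of \cite{Bi} says that $M_{k,1}$ and ${\it Inv}_{k,1}$ are
finitely generated, and that over any finite generating set their word
problem is decidable in deterministic polynomial time. We reprove both
statements for all $k \ge 2$ (Theorems \ref{fingen} and \ref{wp}).
The proofs rely on no result from the literature. The ideas that we borrow
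are credited at the beginning of Sections 2 and 3.


\subsection{Definition of the monoids}

Fix an alphabet $A = \{a_1, \ldots, a_k\}$ with $k \ge 2$. We write $A^*$ and
$A^{\omega}$ for the sets of finite and of infinite words, and $\varepsilon$
for the empty word. ``Word'' means finite word unless we say otherwise.
Two words are {\em comparable} iff one is a prefix of the other, possibly
equal to it. A {\em table} is a finite list of pairs of words
\[ (p_1,q_1), \ \ldots, \ (p_n,q_n) \qquad (n \ge 0), \]
in which $p_i$ and $p_j$ are incomparable whenever $i \ne j$.

A {\em right ideal homomorphism} is a partial function $\varphi$ on $A^*$
such that $\varphi(u) = v$ implies $\varphi(uw) = vw$ for all $w \in A^*$.
Its domain is a right ideal. This ideal is finitely generated iff $\varphi$
is given by a table, through the rule $p_i w \mapsto q_i w$; the $p_i$ are
the prefix-minimal words of the domain. A right ideal homomorphism $\psi$
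that extends $\varphi$ is an {\em essential extension} iff every non-empty
right ideal contained in ${\rm Dom}(\psi)$ meets ${\rm Dom}(\varphi)$.

\begin{defn} {\rm \cite{Bi}} \
The elements of $M_{k,1}$ are the maximal essential extensions
$\max(\varphi)$ of the homomorphisms $\varphi$ that are given by tables.
The product is $\varphi \cdot \psi = \max(\varphi \circ \psi)$.
The elements $\max(\varphi)$ with $\varphi$ injective form
${\it Inv}_{k,1}$.
\end{defn}


\subsection{The action on infinite words}

It is easier to work with partial maps of $A^{\omega}$, as in
\cite{BinM, dWE}. We compose them from right to left, and write {\bf 0} for
the empty map. {\em We identify a word $w$ with the total map $x \mapsto wx$
of $A^{\omega}$.} Concatenation then becomes composition, and for a partial
map $f$ the product $fw$ is the map $x \mapsto f(wx)$.

Different words are different maps. This is clear for incomparable words,
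and $u$ differs from $ucw$ (with $c \in A$) on every $x$ that does not begin
with $c$. Since every infinite word has a first letter, we also have
\begin{equation} \label{row}
 f = g \quad \mbox{iff} \quad
 (fa_1, \ldots, fa_k) = (ga_1, \ldots, ga_k).
\end{equation}

The table of a homomorphism $\varphi$ defines a partial map
$\hat\varphi: p_i x \mapsto q_i x$ of $A^{\omega}$. The following is well
known. We include a proof, which also shows that $\max(\varphi)$ exists.

\begin{pro} \label{action} \
The map $\varphi \mapsto \hat\varphi$ is an isomorphism from $M_{k,1}$ onto
the monoid of the partial maps of $A^{\omega}$ that are given by tables.
It takes ${\it Inv}_{k,1}$ onto the injective ones; these are the maps whose
tables have $q_i$ and $q_j$ incomparable for all $i \ne j$.
\end{pro}
{\bf Proof.} Let $\varphi$ have a table with all $|p_i| \le \ell$, and let
$f = \hat\varphi$. A word of length $\ge \ell$ that is comparable with $p_i$
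has $p_i$ as a prefix. So an extension of $\varphi$ is essential iff it adds
no word of length $\ge \ell$ to the domain.

Let $\Phi(u) = v$ iff $fu = v$. This right ideal homomorphism extends
$\varphi$. Every word in its domain is comparable with some $p_i$, so the
extension is essential; hence $\Phi$ has a table and $\hat\Phi = f$.
If $\psi$ is any essential extension and $\psi(u) = v$, then
$\varphi(uw) = vw$ for all $w \in A^{\ell}$, so $fu = v$.
Therefore $\max(\varphi) = \Phi$. As $\Phi$ and $f$ determine each other, we
have the stated bijection.

If the tables of $\varphi$ and $\psi$ both have all $|p_i| \le \ell$, then
every word in ${\rm Dom}(\varphi \circ \psi)$ has a prefix of length
$\le 2\ell$ in that domain. So $\varphi \circ \psi$ has a table.
It induces $\hat\varphi \hat\psi$, because the action on an infinite word is
the action on any sufficiently long prefix. Finally, each of $\varphi$ and
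$\hat\varphi$ is injective iff $q_i, q_j$ are incomparable for all $i \ne j$.
 \ \ \ $\Box$

\medskip

From now on the elements of $M_{k,1}$ are partial maps of $A^{\omega}$.
In particular, $A^* \cup \{{\bf 0}\} \subset M_{k,1}$.


\section{Finite generation}

The proof in \cite{Bi} starts from Higman's theorem that $G_{k,1}$ is
finitely generated. It adjusts the sizes of prefix codes modulo $k-1$, treats
${\it Inv}_{k,1}$ in four cases, and reaches $M_{k,1}$ by a further
induction. We treat both monoids at once, without Higman's theorem.

Two ingredients are borrowed. Working with swaps of prefixes and their
conjugates is a standard technique for $G_{2,1}$; see Brin \cite{Brin} and
Bleak and Quick \cite{BQ}. For injective maps, Lemma \ref{factor} is a
variant of the form $t^{-1} g \, t$ (with $g$ in the group) that Cirpons,
Elliott, Levine and Mitchell \cite{CELM} use in their work on finite
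presentations.

\medskip

Let $a = a_1$ and $b = a_2$, and let $\overline{b}$ be the partial map
$bx \mapsto x$. For incomparable words $u, v$ we define two total maps:

\smallskip

\noindent $\bullet$ \ the {\em swap} $\sigma_{u,v}$ exchanges $ux$ and $vx$
for all $x \in A^{\omega}$, and fixes all other points;

\noindent $\bullet$ \ the {\em move} $\mu_{u,v}$ sends $ux$ to $vx$ for all
$x \in A^{\omega}$, and fixes all other points.

\smallskip

\noindent Both have tables (with all $p_i$ of length $\max\{|u|,|v|\}$).
The maps $a$, $\overline{b}$ and $\sigma_{u,v}$ are injective.

\begin{lem} \label{factor} \
If $f$ has the table $(p_1,q_1), \ldots, (p_n,q_n)$, then
\[ f \ = \ \overline{b} \ \mu_{ap_n, \, bq_n} \, \cdots \,
           \mu_{ap_1, \, bq_1} \ a . \]
If $f$ is injective, the same formula holds with swaps in place of moves.
\end{lem}
{\bf Proof.} If $x \in A^{\omega}$ has no prefix $p_i$, then all the middle
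factors fix $ax$, and $\overline{b}$ is undefined on $ax$.
Now let $x = p_i y$. The first $i-1$ middle factors to act fix $ap_i y$, and
the next one sends it to $bq_i y$. The remaining ones fix $bq_i y$. For moves
this is because it begins with $b$; for swaps we also use that $q_i$ is
incomparable with the other $q_j$. Then $\overline{b}$ yields
$q_i y = f(x)$.
 \ \ \ $\Box$

\medskip

Call $\sigma_{u,v}$ and $\mu_{u,v}$ {\em short} iff $|u|, |v| \le 3$.

\begin{lem} \label{short} \
Let $u \in aA^*$ and $v \in bA^*$. Then $\sigma_{u,v}$ is a product of short
swaps, and $\mu_{u,v}$ is a product of short swaps and one short move.
\end{lem}
{\bf Proof.} We use induction on $|u| + |v|$; let $\theta$ stand for $\sigma$
or $\mu$. If $|u| > 3$, write $u = acdw$ with $c, d \in A$, and choose a
letter $e \ne c$. The short swap $t = \sigma_{acd, \, ae}$ is an involution.
For all $x$ it fixes $vx$ and sends $ux$ to $u'x$, where $u' = aew$ is
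shorter than $u$. Hence
\[ \theta_{u,v} \ = \ t \ \theta_{u',v} \ t , \]
and the induction hypothesis applies. If $|v| > 3$ we shorten $v$ in the same
way, using $\sigma_{bcd, \, be}$.
 \ \ \ $\Box$

\begin{thm} \label{fingen} {\bf (Finite generation).} \
The monoid ${\it Inv}_{k,1}$ is generated by $a$, $\overline{b}$, and the
finitely many short swaps. Together with the finitely many short moves, these
elements generate $M_{k,1}$.
\end{thm}
{\bf Proof.} Apply Lemma \ref{short} to the middle factors in Lemma
\ref{factor}.
 \ \ \ $\Box$


\section{The word problem}

In $G_{k,1}$ one can simply multiply tables, since their sizes grow
subadditively \cite{BiG}. The sharper results of \cite{LS, BiV} permute the
input word cyclically, which requires inverses. In $M_{k,1}$ a product of $n$
generators can need $2^n$ table entries.

The only earlier proof for $M_{k,1}$ that we know of is the one in \cite{Bi},
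corrected in 2016. It bounds and computes the image codes of the two
products, and restricts both products to their common image. For a specially
chosen generating set it then builds automata for the inverse images of
certain test words, and checks these automata for equivalence.
None of these steps is needed below.

We use only (\ref{row}). This is the J\'onsson-Tarski structure that
underlies \cite{Hig, dWE}, and it gives Statman's normal forms \cite{St},
which are trees with words at the leaves. Such trees can be exponentially
large, so we store each subtree only once. That device is classical. It is
known as hash-consing \cite{Er}, and as the unique table for binary decision
diagrams \cite{BRB}. Oppen's decision procedure for list structures
\cite{Op} is also closely related. Our contribution is the observation that
this device alone settles the word problem of $M_{k,1}$.

\medskip

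The {\em size} of a table is $1 + \sum_i (|p_i| + |q_i|)$.

\begin{thm} \label{wp} {\bf (Polynomial time).} \
Given tables for $\gamma_1, \ldots, \gamma_m$ and
$\delta_1, \ldots, \delta_n \in M_{k,1}$, one can decide whether
$\gamma_1 \cdots \gamma_m = \delta_1 \cdots \delta_n$ deterministically, in
time polynomial in the total size of the tables.

In particular, the word problems of $M_{k,1}$ and ${\it Inv}_{k,1}$ over any
finite generating set are in {\sf P}.
\end{thm}

\noindent {\bf Overview of the proof:}

\smallskip

\noindent $\bullet$ \ We give a unique name to each element that we meet.

\noindent $\bullet$ \ We can pass from the name of $g$ to the names of
$ga_1, \ldots, ga_k$, and back.

\noindent $\bullet$ \ A few such steps lead from the name of $f$ to the name
of $f\gamma$.


\subsection{Names}

The {\em row} of $g \in M_{k,1}$ is the tuple $(ga_1, \ldots, ga_k)$.

\begin{defn} \
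A {\em dictionary} is a list $h_1, \ldots, h_r$ of distinct elements of
$M_{k,1} - (A^* \cup \{{\bf 0}\})$, such that the entries of the row of each
$h_j$ belong to
\[ S \ = \ \{{\bf 0}\} \ \cup \ A^* \ \cup \ \{h_1, \ldots, h_r\}. \]
The {\em name} of {\bf 0} is the symbol {\bf 0}, the name of a word is the
word itself, and the name of $h_j$ is $\#j$.
\end{defn}
By definition, {\em two elements of $S$ are equal iff their names are equal.}
The algorithm stores $h_j$ only as the $k$ names in its row.
The dictionary is empty at first. We only ever append to it, so a name
remains valid once it has been obtained.

\begin{lem} \label{ops} \
The following two operations can be carried out.

\smallskip

\noindent {\sf Down:} \ From the name of $g \in S$ and a letter $c$, obtain
the name of $gc$.

\noindent {\sf Up:} \ From the names of $ga_1, \ldots, ga_k \in S$, where
$g \in M_{k,1}$, obtain the name of $g$, appending $g$ to the dictionary if
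$g \notin S$.
\end{lem}
{\bf Proof.} {\sf Down:} For {\bf 0} return {\bf 0}, for a word $w$ return
$wc$, and for $\#j$ look in the $j$th stored row.

{\sf Up:} By (\ref{row}), an element is determined by its row. Hence

\smallskip

 \ \ \ $g = {\bf 0}$ \ iff the given row is $({\bf 0}, \ldots, {\bf 0})$;

 \ \ \ $g$ is a word $w$ \ iff the given row is $(wa_1, \ldots, wa_k)$;

 \ \ \ $g = h_j$ \ iff the given row is the $j$th stored row.

\smallskip

\noindent We test these conditions by inspecting names. If one of them holds,
we have the name of $g$. Otherwise $g \notin S$; then we put $h_{r+1} = g$,
store the given row, and return $\#(r+1)$. The longer list is again a
dictionary.
 \ \ \ $\Box$


\subsection{Multiplication by a table}

\begin{lem} \label{mult} \
From the name of $f \in S$ and a table of size $s$ for $\gamma$, the name of
$f\gamma$ can be obtained with at most $s$ operations {\sf Down} and
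{\sf Up}.
\end{lem}
{\bf Proof.} Let $(p_i, q_i)$ be the entries of the table. We compute the
name of $f \gamma u$ recursively, beginning with $u = \varepsilon$.

\smallskip

\noindent (1) If $u = p_i$, then $f \gamma u = f q_i$. Apply {\sf Down} to
the name of $f$, once for each letter of $q_i$.

\noindent (2) If $u$ is incomparable with every $p_i$, then
$f \gamma u = {\bf 0}$.

\noindent (3) If $u$ is a strict prefix of some $p_i$, compute the names of
$f \gamma u a_1, \ldots, f \gamma u a_k$ and apply {\sf Up}.

\smallskip

\noindent These cases cover every $u$ that is reached, since the recursion
stops at each $p_i$. No $u$ is reached twice. So {\sf Down} is used at most
$\sum_i |q_i|$ times and {\sf Up} at most $\sum_i |p_i|$ times, and there are
at most $ks$ recursive calls.
 \ \ \ $\Box$

\bigskip

\noindent {\bf Proof of Theorem \ref{wp}.} Begin with the empty dictionary
and the name $\varepsilon$ of the identity. By Lemma \ref{mult}, compute the
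names of $\gamma_1$, $\gamma_1\gamma_2$, \ldots, $\gamma_1 \cdots \gamma_m$
in turn. Keeping the dictionary, start again from $\varepsilon$ and compute
the name of $\delta_1 \cdots \delta_n$. The products are equal iff these two
names are equal.

Let $N$ be the total size of the tables. There are at most $N$ operations and
$kN$ recursive calls. An operation adds at most one row, and increases the
greatest length of a word obtained so far by at most 1. So there are never
more than $N$ stored rows, and every name has $O(N)$ symbols. Each operation
or call needs one pass through the dictionary or through a table, which takes
time $O(N^2)$. The total time is $O(N^3)$.

For a finite generating set of $M_{k,1}$ or of
${\it Inv}_{k,1} \subset M_{k,1}$, fix a table for each generator.
Then $N = O(m+n)$.
 \ \ \ $\Box$

\bigskip

\noindent {\bf Example.} Let $A = \{a,b\}$, and let $\gamma$ erase the first
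letter; its table is $(a,\varepsilon), (b,\varepsilon)$. Every table for
$\gamma^n$ has at least $2^n$ entries. The algorithm stores only the $n$ rows
$(\varepsilon,\varepsilon)$, $(\#1,\#1)$, \ldots, $(\#(n-1),\#(n-1))$, and
the name of $\gamma^n$ is $\#n$.

\medskip

\noindent {\bf Remark.} Over a fixed finite generating set the algorithm can
be run in $O(N \log N)$ steps on a random-access machine with
$O(\log N)$-bit registers. Represent the words that occur as vertices of a
growing subtree of the tree of $A^*$, with pointers to parents and children.
Then {\sf Down} and the first two tests in {\sf Up} take constant time.
The third test is a search in a balanced tree of the stored rows.


\end{document}
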